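\documentclass[a4paper,11pt]{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\m}{{\rm m}}

\title{Counting the $p$-adic roots of univariate fewnomials by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Qp$ with ramification index $e$ and
a residue field of $q$ elements. Avenda\~no and Krick proved that, if
$p>e+t$, a polynomial with $t+1$ terms has at most $(t^2-t+1)(q-1)$
roots in $K^\ast$, counted with multiplicities. We give a short proof
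of their theorem by the induction used for Descartes' rule: divide by
a power of $x$ and differentiate. It yields the smaller bound
$\binom{t+1}{2}(q-1)$. We also replace the proof of their lower bound
$(2t-1)(q-1)$ by an explicit polynomial with $\binom{t+1}{2}(q-1)$
distinct roots. This number is therefore the exact maximum when
$p>e+t$.
\end{abstract}

\section{Introduction}\label{sec-intro}

\begin{defn}
For a field $K$ and an integer $t\geq 1$, consider all non-zero
polynomials in $K[x]$ having $t+1$ or fewer terms.
Following~\cite{AK}, we write $B_1(t,K)$ for the least upper bound on
their numbers of distinct roots in $K^\ast$, and $B_\m(t,K)$ for the
least upper bound when multiplicities are counted.
\end{defn}

Descartes' rule of signs gives $B_1(t,\R)=B_\m(t,\R)=2t$, and
B.~Poonen~\cite{Poonen} found that $B_1(t,\Fq((u)))=q^t$. For a fixed
finite extension $K/\Qp$, H.W.~Lenstra~\cite[Prop.~7.2]{Lenstra}
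obtained an upper bound of order $t^2\log t$ for $B_\m(t,K)$. For
large $p$, this was improved by the main theorem of M.~Avenda\~no and
T.~Krick~\cite[Thm.~1.4]{AK}: if $K$ has ramification index $e$ and
its residue field has $q=p^f$ elements, then
\begin{equation}\label{eq-AK}
B_\m(t,K)\leq (t^2-t+1)(q-1)\qquad\mbox{whenever } p>e+t.
\end{equation}
Our purpose is to give a simple proof of~(\ref{eq-AK}). The argument
proves more under the same hypothesis.

\begin{thm}\label{thm-upper}
If $K$ is a finite extension of $\Qp$ with ramification index $e$ and
residue field $\Fq$, and $p>e+t$, then
$$B_\m(t,K)\leq \binom{t+1}{2}(q-1).$$
\end{thm}

This implies~(\ref{eq-AK}), because
$t^2-t+1=\binom{t+1}{2}+\binom{t-1}{2}$.

\bigskip

The earlier proofs of~(\ref{eq-AK}) have two stages. The first shows
that each coset of the group of principal units contains at most $t$
roots. It uses either an expansion of generalized confluent
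Vandermonde determinants~\cite[Sec.~2 and Prop.~3.8]{AK}, or Lenstra's
estimate~\cite[Thm.~3]{Lenstra}, which rests on the interpolation of
binomial coefficients (see~\cite[Lemma~3.9]{AK} for the deduction).
Both routes lead to $t^2(q-1)$. The second
stage~\cite[Lemmas~3.4--3.6 and Prop.~3.7]{AK} lowers $t^2$ to
$t^2-t+1$ by means of a case analysis of the Newton polygon, Hensel's
lemma, and a descent on the exponents that depends on the ramification
of the $p$-th roots of unity.

Here one induction replaces both stages. We attach to a polynomial $g$
and a point $r$ the first index $k$ at which $r^kg^{(k)}(r)$ has least
valuation. This index behaves like a multiplicity: multiplication by
$x$ preserves it, and differentiation lowers it by one if it is
positive. It is positive for at most $t$ values of the valuation of
$r$, so removing the terms of $g$ one at a time produces the sum
$t+(t-1)+\cdots+1$. Taylor's formula then converts the indices into a
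bound for the roots. The whole proof consists of
Section~\ref{sec-index}, Lemma~\ref{lem-taylor} and the paragraph
after it. The only arithmetic input is Legendre's bound
$v_p(k!)\leq (k-1)/(p-1)$ for $k\geq1$.

The ingredients have classical sources. The induction is the usual one
for Descartes' rule, and for the bound $t$ on the multiplicity of a
non-zero root in characteristic zero. Working coset by coset with a
Taylor expansion is the framework of~\cite{Lenstra}, also used
in~\cite{AK}. The principle that the first $t+1$ Taylor coefficients
control the others underlies Lenstra's estimate and older work on
$p$-adic exponential polynomials~\cite{vdP}. Lemma~\ref{lem-taylor} is
Strassmann's bound for a polynomial, with the factorials treated as in
the $p$-adic Rolle theorem~\cite{Robert} and in Coleman's
method~\cite{Coleman}. The simplification comes from running the
induction on the index, rather than on the roots, and on all cosets at
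once.

\bigskip

The two companion results of~\cite{AK} also have short proofs. Neither
is needed for Theorem~\ref{thm-upper}. The next statement contains the
inequalities $B_1(t,L)\leq t^2B_1(t,K)$ and
$B_\m(t,L)\leq t^2B_\m(t,K)$ of~\cite[Thm.~1.3]{AK}.

\begin{thm}\label{thm-zero}
If a field $L$ carries a valuation $v:L\to\R\cup\{\infty\}$ whose
residue field $K$ has characteristic zero, then
$B_\m(t,L)\leq t\,B_1(t,K)$.
\end{thm}

In the opposite direction, examples of Avenda\~no and
A.~Ibrahim~\cite{AI} give $B_1(t,K)\geq t(q-1)$ for finite extensions
$K/\Qp$. For odd $p$, this was raised to $(2t-1)(q-1)$
in~\cite[Thm.~1.6]{AK}, by an induction involving $p$-adic exponents
and a differential equation. Since
$\binom{t+1}{2}=2t-1+\binom{t-1}{2}$, that bound follows from the next
theorem, which we prove by a direct construction in
Section~\ref{sec-lower}.

\begin{thm}\label{thm-lower}
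For every prime $p$ and every finite extension $K$ of $\Qp$ with
residue field $\Fq$,
$$B_1(t,K)\geq \binom{t+1}{2}(q-1).$$
\end{thm}

Together, Theorems~\ref{thm-upper} and~\ref{thm-lower} give
$$B_1(t,K)=B_\m(t,K)=\binom{t+1}{2}(q-1)\qquad\mbox{whenever } p>e+t.$$
This confirms the quadratic growth that Avenda\~no and Krick expected.
To our knowledge, the exact value was known only for $t\leq 2$;
see~\cite[Thm.~1.2]{PR} for a summary of earlier bounds. The
hypothesis cannot be relaxed to $p\geq e+t$ in general: the $p$-th
cyclotomic extension of $\Qp$ has $e=p-1$ and $q=p$, and contains all
$p(p-1)$ roots of the binomial $x^{p(p-1)}-1$.

\section{Dominant derivatives}\label{sec-index}

In this section $L$ is any field of characteristic zero with a
non-archimedean valuation $v:L\to\R\cup\{\infty\}$. In particular,
integers have non-negative valuation. We write
$(Z)_k=Z(Z-1)\cdots(Z-k+1)$, with $(Z)_0=1$.

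\begin{defn}\label{def-index}
For a non-zero polynomial $g=\sum_i a_ix^{\alpha_i}\in L[x]$ and a
point $r\in L^\ast$, put
\begin{equation}\label{eq-ck}
c_k=r^kg^{(k)}(r)=\sum_i(\alpha_i)_k\,a_ir^{\alpha_i}\qquad(k\geq0).
\end{equation}
The {\em index} $\nu_r(g)$ is the smallest $k$ for which $v(c_k)$ is
minimal.
\end{defn}

The index exists because $c_k$ is non-zero for $k=\deg g$ and zero for
larger~$k$. It is essential not to divide $c_k$ by $k!$. For instance,
over $\Qp$ we have $\nu_1(x^p-1)=1$, while the Taylor coefficients
would give the value $p$.

\begin{lemma}\label{lem-index}
Let $g\in L[x]$ be non-zero, with at most $t+1$ terms, where $t\geq0$.
\begin{description}
\item[(a)] $\nu_r(xg)=\nu_r(g)$ for all $r\in L^\ast$.
\item[(b)] If $\nu_r(g)>0$, then $\nu_r(g)=\nu_r(g')+1$.
\item[(c)] The points $r\in L^\ast$ with $\nu_r(g)>0$ have at most $t$
different valuations.
\end{description}
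\end{lemma}
\begin{proof}
{\bf (a)} Replacing $g$ by $xg$ replaces $c_k$ by $r(c_k+kc_{k-1})$,
where $c_{-1}=0$. Let $n=\nu_r(g)$. Then $v(c_k+kc_{k-1})\geq v(c_n)$
for all $k$, with strict inequality for $k<n$ and equality for $k=n$.

\smallskip
\noindent {\bf (b)} Replacing $g$ by $g'$ replaces $c_k$ by
$c_{k+1}/r$.

\smallskip
\noindent {\bf (c)} If one of the terms $a_ir^{\alpha_i}$ has smaller
valuation than all the others, then~(\ref{eq-ck}) gives
$v(c_0)=v(a_ir^{\alpha_i})\leq v(c_k)$ for all $k$, so $\nu_r(g)=0$.
Otherwise $v(r)$ is a corner of the concave piecewise linear function
\begin{equation}\label{eq-phi}
\varphi(s)=\min_i\,\big(v(a_i)+\alpha_is\big).
\end{equation}
The slope of $\varphi$ takes at most $t+1$ values and drops at every
corner, so there are at most $t$ corners.
\end{proof}

\begin{prop}\label{prop-sum}
Let $g\in L[x]$ be non-zero, with at most $t+1$ terms, where $t\geq0$.
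Then $\nu_r(g)\leq t$ for all $r\in L^\ast$. Moreover, if
$R\subset L^\ast$ has at most $\ell$ elements of each valuation, then
$$\sum_{r\in R}\nu_r(g)\leq\binom{t+1}{2}\,\ell.$$
\end{prop}
\begin{proof}
We use induction on $t$ and the three parts of Lemma~\ref{lem-index}.
By~{\bf (c)}, all indices of a monomial are zero, which covers $t=0$.
If $g$ is not a monomial, {\bf (a)} allows us to divide by a power of
$x$ and assume that $g(0)\neq0$. Then $g'$ is non-zero and has at most
$t$ terms. By~{\bf (b)}, $\nu_r(g)\leq\nu_r(g')+1\leq t$.
By~{\bf (c)}, at most $t\ell$ points of $R$ have $\nu_r(g)>0$, and so
$$\sum_{r\in R}\nu_r(g)\leq t\ell+\sum_{r\in R}\nu_r(g')
\leq t\ell+\binom{t}{2}\ell=\binom{t+1}{2}\ell.$$
This completes the induction.
\end{proof}

\section{Local fields}\label{sec-local}

For a valued field, let $A$ denote the valuation ring and $\M$ its
maximal ideal. Given a non-zero polynomial $h$, we divide it by a
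coefficient of least valuation and reduce modulo $\M$; this gives a
non-zero polynomial $\bar h$ over $A/\M$. Division by a monic
polynomial of $A[y]$ can be carried out within $A[y]$. Hence, if
$y_1,\ldots,y_m$ are the roots of $h$ in $A$, listed with
multiplicities,
\begin{equation}\label{eq-red}
(y-\bar y_1)\cdots(y-\bar y_m)\quad\mbox{divides}\quad\bar h.
\end{equation}

Now let $K/\Qp$ be finite, with ramification index $e$, residue field
$\Fq$ and uniformizer $\pi$. We normalize the valuation by $v(\pi)=1$,
so that $v(p)=e$.

\begin{lemma}\label{lem-taylor}
Let $g\in K[x]$ be non-zero, let $r\in K^\ast$ and put $n=\nu_r(g)$.
If $p>e+n$, then $g$ has at most $n$ roots in $r(1+\M)$, counted with
multiplicities.
\end{lemma}
\begin{proof}
These roots correspond, with their multiplicities, to the roots in $A$
of
$$h(y)=g\big(r(1+\pi y)\big)=\sum_{k\geq0}c_k\,\frac{\pi^k}{k!}\,y^k.$$
For $k<p$, and in particular for $k=n$, we have $v(\pi^k/k!)=k$. For
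$k\geq p$, Legendre's bound and $e\leq p-1$ give
$$v\Big(\frac{\pi^k}{k!}\Big)\geq 1+(k-1)\Big(1-\frac{e}{p-1}\Big)
\geq p-e>n.$$
Since $v(c_k)\geq v(c_n)$, every coefficient of $h$ of degree $k>n$
has larger valuation than the coefficient of degree $n$. Thus
$\deg\bar h\leq n$, and~(\ref{eq-red}) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $g\in K[x]$ be non-zero with at most $t+1$ terms, and let $R$ be a
set of representatives for $K^\ast/(1+\M)$. It has $q-1$ elements of
each integer valuation. By Proposition~\ref{prop-sum},
$\nu_r(g)\leq t<p-e$, so Lemma~\ref{lem-taylor} applies at every
$r\in R$. The number of roots of $g$ in $K^\ast$, counted with
multiplicities, is therefore at most $\sum_{r\in R}\nu_r(g)$. By
Proposition~\ref{prop-sum} again, this sum is at most
$\binom{t+1}{2}(q-1)$.
\end{proof}

In residue characteristic zero, it is enough to count multiplicities
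after reduction.

\begin{proof}[Proof of Theorem~\ref{thm-zero}]
We may assume that $B_1(t,K)$ is finite. Let $g\in L[x]$ be non-zero
with at most $t+1$ terms. For $s\in\R$, let $t_s+1$ be the number of
terms attaining the minimum in~(\ref{eq-phi}). At $s$, the slope of
$\varphi$ moves down at least $t_s$ places in the ordered list of
exponents, so $\sum_s t_s\leq t$.

Let $r\in L^\ast$, $s=v(r)$ and $h(y)=g(ry)$. Then $\bar h$ has
$t_s+1$ terms, and at most $B_1(t,K)$ distinct roots in $K^\ast$. Each
has multiplicity at most $t_s$: apply Proposition~\ref{prop-sum} to
the trivial valuation on $K$, for which the index is the multiplicity.
By~(\ref{eq-red}), $g$ has at most $t_sB_1(t,K)$ roots of valuation
$s$ in $L$, counted with multiplicities. Summing over $s$ gives the
result.
\end{proof}

\section{Lower bounds}\label{sec-lower}

We construct a polynomial with at most $t+1$ terms that has $t-d$
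roots in $p^{-d}(1+p\Zp)$ for each $0\leq d<t$. As
in~\cite[Ex.~1.5 and Thm.~1.6]{AK}, its exponents are multiples of
$q-1$ and are $p$-adically close to each other. As in the examples
of~\cite{AI}, roots are separated by giving coefficients quadratically
growing valuations.

Let $v_p$ be the valuation with $v_p(p)=1$. The Newton polygon of
$\sum_k h_ky^k\in\Qp[y]$ is the lower convex hull of the points
$(k,v_p(h_k))$. We use the standard fact that an edge of slope $-s$
and horizontal length $m$ corresponds to exactly $m$ roots of
valuation $s$ in $\overline{\Q}_p$, counted with
multiplicities~\cite[Prop.~3.1.1]{Weiss}. When $m=1$, that root is
fixed by the Galois group and lies in $\Qp$.

\begin{lemma}\label{lem-roots}
Let $1\leq n<M$ be integers. Let $h=\sum_k b_ky^k/k!$ be a polynomial
with all $b_k\in\Zp$ and $v_p(b_k)=M(n-k)^2$ for $0\leq k\leq n$. Then
$h$ has at least $n$ distinct roots in $p\Zp$.
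\end{lemma}
\begin{proof}
Put $w_k=v_p(b_k/k!)$ and
$$s_k=w_{k-1}-w_k=M(2n-2k+1)+v_p(k)\qquad(1\leq k\leq n).$$
In this range $0\leq v_p(k)<M$, so $s_1>\cdots>s_n\geq M$. For $k>n$,
using $w_n\leq0$,
$$w_k-w_n\geq-v_p(k!)>-k\geq-(n+1)(k-n)\geq-s_n(k-n).$$
Hence the Newton polygon of $h$ begins with $n$ edges of horizontal
length one, whose slopes $-s_1<\cdots<-s_n$ are negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Put $M=t+1$, and take an integer $N\geq1$ such that $2^m-(t-1)m>Mt^2$
for all $m\geq N$. Starting from $z_0=(q-1)p^N$, define
$$z_{j+1}=z_j\,p^{z_j}\quad\mbox{and}\quad
\alpha_j=z_j+z_{j+1}+\cdots+z_t\qquad(0\leq j\leq t).$$
The $\alpha_j$ are distinct positive multiples of $q-1$, and
\begin{equation}\label{eq-exp}
z_{t+1}\,p^{-\alpha_j}=z_j,\qquad \alpha_j\equiv z_j\pmod{z_{j+1}}.
\end{equation}

Since the $z_j$ are distinct, Lagrange interpolation provides
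$a_0,\ldots,a_t\in\Q$, not all zero, such that the linear form
$\Lambda(P)=\sum_{j=0}^ta_jP(z_j)$ on $\Q[Z]$ satisfies
\begin{equation}\label{eq-mom}
\Lambda(Z^i)=p^{M(t-i)^2}\qquad(0\leq i\leq t).
\end{equation}
We claim that $g=\sum_{j=0}^ta_jx^{\alpha_j}$ has the required number
of roots.

First, $\Lambda$ maps $\Z[Z]$ into $\Z$. Indeed, $\Lambda(P)$ depends
only on the remainder of $P$ modulo the monic polynomial
$\prod_{j=0}^t(Z-z_j)$, and~(\ref{eq-mom}) applies to that remainder.
Taking $P=\prod_{i\neq j}(Z-z_i)$, where $0\le i\le t$, shows that
$a_j\prod_{i\neq j}(z_j-z_i)$ is an integer. The $z_i$ have distinct
valuations, so $v_p(z_j-z_i)\leq v_p(z_j)$ and
$v_p(a_j)\geq-t\,v_p(z_j)$. Since $z_j\geq2^{v_p(z_j)}$ and
$v_p(z_j)\geq N$, it follows that
\begin{equation}\label{eq-err}
v_p(a_jz_{j+1})\geq z_j-(t-1)\,v_p(z_j)>Mt^2.
\end{equation}

Now fix $0\leq d<t$ and put $n=t-d$. The equality in~(\ref{eq-exp})
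gives
$$z_{t+1}^d\,g\big(p^{-d}(1+y)\big)=\sum_{j=0}^ta_jz_j^d(1+y)^{\alpha_j}
=\sum_{k\geq0}b_k\frac{y^k}{k!},$$
where, by the congruence in~(\ref{eq-exp}) and by~(\ref{eq-err}),
$$b_k=\sum_{j=0}^ta_jz_j^d\,(\alpha_j)_k\equiv\Lambda\big(Z^d(Z)_k\big)
\pmod{p^{Mt^2+1}\Zp}.$$
In particular $b_k\in\Zp$ for all $k$. For $k\leq n$, the polynomial
$Z^d(Z)_k\in\Z[Z]$ is monic of degree $d+k\leq t$. The valuations
in~(\ref{eq-mom}) decrease strictly with $i$, so
$\Lambda(Z^d(Z)_k)$ has the same valuation as $\Lambda(Z^{d+k})$,
namely $M(n-k)^2\leq Mt^2$. Thus $v_p(b_k)=M(n-k)^2$, and
Lemma~\ref{lem-roots} yields $t-d$ distinct roots of $g$ in
$p^{-d}(1+p\Zp)$.

As $d$ varies we obtain $\binom{t+1}{2}$ roots. Finally, $K$ contains
$q-1$ solutions of $\xi^{q-1}=1$, pairwise incongruent modulo $\M$,
and $g(\xi x)=g(x)$ for each of them. The sets
$\xi\,p^{-d}(1+p\Zp)$ are pairwise disjoint, so $g$ has at least
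$\binom{t+1}{2}(q-1)$ distinct roots in $K^\ast$.
\end{proof}

\end{document}
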